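\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\len}{\lambda}
\DeclareMathOperator{\eh}{e}

\begin{document}

\title[A short proof of a generalized Lech inequality]
{A short proof of the Huneke--Smirnov--Validashti inequality
between multiplicity and colength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality
$\eh(\m I)\le d!\,\len(R/I)\eh(R)$ of Huneke, Smirnov and Validashti, for an
$\m$-primary ideal $I$ in a Noetherian local ring of dimension $d\ge 4$. We
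deduce it from the same bound for the mixed multiplicity of
$I,\m I,\dots,\m^{d-1}I$, which follows by a direct induction in every positive
dimension. This bound also settles two conjectures recorded in their paper.
\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring of dimension $d$ and let $I$ be an
$\m$-primary ideal. In 1960 Lech \cite{Lech} bounded the Hilbert--Samuel
multiplicity of $I$ in terms of its colength:
\[
\eh(I)\le d!\,\len(R/I)\eh(R).
\]
Here $\len$ denotes length and $\eh(R)=\eh(\m)$. Huneke, Smirnov and Validashti
\cite[Theorem~6.1]{HSV} showed that for $d\ge4$ one even has
\begin{equation}\label{eq:main}
\eh(\m I)\le d!\,\len(R/I)\eh(R).
\end{equation}
The purpose of this note is to give a short proof of \eqref{eq:main}, including
the fact that it is strict (Theorem~\ref{main}).

The proof in \cite{HSV} reduces to regular rings by passing to the associated
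graded ring and a Noether normalization. It then obtains a refined bound in
dimension two from the Hoskin--Deligne formula and a proximity formula of Lipman.
This feeds a case analysis in dimension three, and separate inductions treat
$d=4$ and $d>4$. Nguyen and Walters \cite{NW} extended \eqref{eq:main} to mixed
and Buchsbaum--Rim multiplicities. They follow the same plan and quote the
two-dimensional bound from \cite{HSV}. For a further sharp inequality in
dimension three, see Ma and Smirnov \cite[Section~6]{MS}.

We replace all of these steps by one induction, which proves that
\begin{equation}\label{eq:mixed}
\eh(I,\m I,\m^2I,\dots,\m^{d-1}I)\le d!\,\len(R/I)\eh(R)
\end{equation}
in every Noetherian local ring of dimension $d\ge1$. The left side is a mixed
multiplicity, and a one-line computation shows that it exceeds $\eh(\m I)$ when
$d\ge4$. Once expanded, \eqref{eq:mixed} is Conjecture~2.4 of \cite{HSV}. It is
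proved there for $d\le3$, and we know of no earlier proof for larger $d$.

Several ingredients of the argument are borrowed. The induction that compares an
integrally closed ideal $I$ with $J=I:\m$ and with a general hyperplane section
is used in \cite{HSV}. The step of replacing one entry $I$ of a mixed
multiplicity by $\m J$ and expanding occurs in \cite[Proposition~4.2]{NW}.
Huneke, Ma, Quy and Smirnov \cite[Section~5]{HMQS} proved Lech's original
inequality by induction on dimension and colength, without reducing to regular
rings. What we add is the choice of the list $I,\m I,\dots,\m^{d-1}I$. Replacing
$I$ by $\m J$ turns it into $\m J,\dots,\m^dJ$. Removing the factor $\m^d$ from
the last entry leaves the list for $J$, cyclically permuted, and this factor
supplies the ratio $d$ between $d!$ and $(d-1)!$.

Section~\ref{prelim} recalls the textbook facts that we use. We prove
\eqref{eq:mixed} in Section~\ref{anydim} and deduce \eqref{eq:main} in
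Section~\ref{mainresult}. Section~\ref{generators}, which is not needed for the
main result, gives an application to numbers of generators.

\section{Preliminaries}\label{prelim}

Throughout, $(R,\m)$ is a Noetherian local ring of dimension $d\ge1$. The
extension $R\to R[t]_{\m R[t]}$ preserves the dimension and the colengths of
$\m$-primary ideals, and hence all the multiplicities below. We use it to make
the residue field infinite. In that case, a statement holds for a \emph{general}
element $x$ of an ideal $\fa$ if it holds whenever the class of $x$ lies in some
fixed nonempty Zariski open subset of $\fa/\m\fa$. Finitely many such statements
can be imposed at once.

\subsection{Mixed multiplicities}

Let $\fa_1,\dots,\fa_d$ be $\m$-primary ideals. For large $n_1,\dots,n_d$, the
length of $R/\fa_1^{n_1}\cdots\fa_d^{n_d}$ is a polynomial of total degree $d$.
Its coefficient of $n_1\cdots n_d$ is the \emph{mixed multiplicity}
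$\eh(\fa_1,\dots,\fa_d)$. The following properties are due to Risler and
Teissier \cite[\S2]{T} and Rees \cite{Rees}. See \cite[Section~17.4]{SH} for (1),
\cite[Lemma~2.5]{Rees} for (2), and
\cite[Proposition~17.2.2 and Theorem~17.4.6]{SH} for (3).

\begin{thm}\label{standard}
Let $\fa,\fb,\fa_1,\dots,\fa_d$ be $\m$-primary ideals.
\begin{enumerate}
\item The number $\eh(\fa_1,\dots,\fa_d)$ is positive and symmetric in its
entries, and $\eh(\fa,\dots,\fa)=\eh(\fa)$.
\item \textup{(Additivity)}
$\eh(\fa\fb,\fa_2,\dots,\fa_d)
 =\eh(\fa,\fa_2,\dots,\fa_d)+\eh(\fb,\fa_2,\dots,\fa_d)$.
\item \textup{(Restriction)} Suppose that $d\ge2$ and $R/\m$ is infinite. For a
general $x\in\fa_d$, the ring $R'=R/(x)$ has dimension $d-1$ and
\[
\eh(\fa_1,\dots,\fa_d)=\eh(\fa_1R',\dots,\fa_{d-1}R').
\]
\end{enumerate}
\end{thm}

We write $\overline{\fa}$ for the integral closure of $\fa$. The next fact is
also well known.

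\begin{lem}[Monotonicity]\label{monotone}
If $\fb_i\subseteq\fa_i$ are $\m$-primary ideals for $1\le i\le d$, then
\[
\eh(\fa_1,\dots,\fa_d)\le\eh(\fb_1,\dots,\fb_d).
\]
Equality holds if $\fa_i\subseteq\overline{\fb_i}$ for all $i$.
\end{lem}

\begin{proof}
We may assume that $R/\m$ is infinite and, changing one entry at a time, that
the lists differ only in the first entry. Restricting $d-1$ times, by elements
that are general for both lists, reduces us to $d=1$. There both claims are
basic properties of the Hilbert--Samuel multiplicity.
\end{proof}

\subsection{Integrally closed ideals}

Every ideal $I$ of $R$ has a finite set of Rees valuations
\cite[Theorem~10.2.2]{SH}. These are maps
$v_1,\dots,v_r\colon R\to\mathbb Z_{\ge0}\cup\{\infty\}$, each induced by a
discrete valuation on the fraction field of $R/\mathfrak p$ for a minimal prime
$\mathfrak p$, such that
\[
\overline I=\{y\in R\mid v_j(y)\ge v_j(I)\text{ for all }j\}.
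\]
Here $v_j(\fa)$ is the least value of $v_j$ on $\fa$. The following lemma is
familiar from the theory of $\m$-full ideals \cite{Goto,W}; we include its
proof.

\begin{lem}\label{colon}
Suppose that $R/\m$ is infinite and that $I$ is an integrally closed
$\m$-primary ideal. For a general $x\in\m$ and $R'=R/(x)$,
\[
\len(R/I)=\len(R/(I:\m))+\len(R'/IR').
\]
\end{lem}

\begin{proof}
Let $v_1,\dots,v_r$ be the Rees valuations of $I$. Each $v_j(\m)$ is finite
since $d\ge1$. The ideal $\{z\in\m\mid v_j(z)>v_j(\m)\}$ is strictly smaller
than $\m$, so its image in $\m/\m^2$ is a proper subspace by Nakayama's lemma.
Hence a general $x\in\m$ has $v_j(x)=v_j(\m)$ for all $j$. If $xy\in I$ and
$z\in\m$, then $v_j(zy)\ge v_j(xy)\ge v_j(I)$ for all $j$, so $zy\in I$. Thus
$I:x=I:\m$, and the formula follows from the exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow R/(I:x)\xrightarrow{\ x\ }R/I\longrightarrow R'/IR'
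\longrightarrow0.
\end{equation}
\end{proof}

\subsection{Generalized Lech-type inequalities}

For an $\m$-primary ideal $I$, put
\[
L_R(I)=\eh(I,\m I,\dots,\m^{d-1}I).
\]
Let $\eh_i(\m\mid I)$ be the mixed multiplicity of $i$ copies of $\m$ and $d-i$
copies of $I$. Define the unsigned Stirling numbers $s_i$ by
$n(n+1)\cdots(n+d-1)=\sum_{i=0}^{d-1}s_in^{d-i}$. Additivity gives
\[
L_R(I)=\sum_{i=0}^{d-1}s_i\eh_i(\m\mid I).
\]
So the following conjecture, which \cite{HSV} attributes to Ananthnarayan and
Validashti, is a bound on $L_R(I)$.

\begin{conj}[{\cite[Conjecture~2.4]{HSV}}]\label{stirling}
Every $\m$-primary ideal $I$ satisfies
\[
\sum_{i=0}^{d-1}s_i\eh_i(\m\mid I)\le d!\,\len(R/I)\eh(R).
\]
\end{conj}

\section{Local rings of arbitrary dimension}\label{anydim}

We prove Conjecture~\ref{stirling} while keeping its left side in the unexpanded
form $L_R(I)$.

\begin{thm}\label{key}
Let $(R,\m)$ be a Noetherian local ring of dimension $d\ge1$. Then every
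$\m$-primary ideal $I$ satisfies
\[
L_R(I)\le d!\,\len(R/I)\eh(R).
\]
\end{thm}

\begin{proof}
We may assume that $R/\m$ is infinite. We induct on $d$ and, for fixed $d$, on
$\ell=\len(R/I)$. If $d=1$, then $\m^\ell\subseteq I$ gives
$L_R(I)=\eh(I)\le\eh(\m^\ell)=\ell\eh(R)$. So let $d\ge2$.

For $I=\m$, additivity gives $L_R(\m)=\eh(\m,\m^2,\dots,\m^d)=d!\eh(R)$. If
$I\ne\overline I$, then $\overline I$ has smaller colength, and
$L_R(I)=L_R(\overline I)$ by Lemma~\ref{monotone}, because
$\m^i\overline I\subseteq\overline{\m^iI}$. We may therefore assume that
$I=\overline I\ne\m$. Then $J=I:\m$ is an $\m$-primary ideal of smaller colength
than $I$, and $\m J\subseteq I$.

Let $x\in\m$ be general and put $R'=R/(x)$. Then
\begin{align*}
L_R(I)
&\le\eh(I,\dots,\m^{d-2}I,\ \m^dJ)\\
&=\eh(I,\dots,\m^{d-2}I,\ J)+d\,\eh(I,\dots,\m^{d-2}I,\ \m)\\
&\le\eh(\m J,\dots,\m^{d-1}J,\ J)+d\,\eh(I,\dots,\m^{d-2}I,\ \m)\\
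&=L_R(J)+d\,L_{R'}(IR').
\end{align*}
The two inequalities follow from $\m J\subseteq I$ by monotonicity. The second
line is additivity, and the last is symmetry and restriction. Restriction
applied to the list $\m,\dots,\m$ also gives $\eh(R')=\eh(R)$. The two induction
hypotheses and Lemma~\ref{colon} now yield
\[
L_R(I)\le d!\,\len(R/J)\eh(R)+d\,(d-1)!\,\len(R'/IR')\eh(R)
=d!\,\len(R/I)\eh(R).\qedhere
\]
\end{proof}

\begin{rem}
The bound is attained by $\m$ in every ring. It is also attained by every $\m^n$
in a regular ring, where both sides equal $n(n+1)\cdots(n+d-1)$.
\end{rem}

\section{The main result}\label{mainresult}

It remains to compare $\eh(\m I)$ with $L_R(I)$.

\begin{thm}[{\cite[Theorem~6.1 and Remark~6.2]{HSV}}]\label{main}
If $I$ is an $\m$-primary ideal in a Noetherian local ring $(R,\m)$ of dimension
$d\ge4$, then
\[
\eh(\m I)<d!\,\len(R/I)\eh(R).
\]
\end{thm}

\begin{proof}
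Write $\langle\fa,\fb\rangle=\eh(\fa,\fb,\m I,\dots,\m I)$, with $d-2$ copies of
$\m I$. Since $I\subseteq\m$, additivity and monotonicity give
\[
\eh(\m I)=\langle I,I\rangle+2\langle I,\m\rangle+\langle\m,\m\rangle
\le\langle I,I\rangle+3\langle I,\m\rangle=\langle I,\m^3I\rangle.
\]
As $d\ge4$, both $I$ and $\m^3I$ occur in the list $I,\m I,\dots,\m^{d-1}I$. The
other $d-2$ entries have the form $\m^k\cdot\m I$ with $k\ge0$, and one of them
has $k=1$. By additivity and positivity, $\langle I,\m^3I\rangle<L_R(I)$. Now
apply Theorem~\ref{key}.
\end{proof}

\begin{rem}
The hypothesis $d\ge4$ serves only to make the list reach $\m^3I$. As noted in
\cite{HSV}, it cannot be dropped: for $I=\m$, inequality \eqref{eq:main} reads
$2^d\le d!$, which is false for $1\le d\le3$.
\end{rem}

\section{Number of generators}\label{generators}

Let $\mu(I)=\len(I/\m I)$. Conjecture~7.1 of \cite{HSV} predicts that
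\[
\sum_{i=1}^{d}s_{i-1}\eh_i(\m\mid I)\le(d-1)!\,\mu(I)
\]
for $\m$-full $\m$-primary ideals in a regular local ring. By
\cite[Theorem~7.3]{HSV}, it follows from Conjecture~\ref{stirling} in dimension
$d-1$, and hence from Theorem~\ref{key}. Its left side equals
$\eh(\m I,\dots,\m^{d-1}I,\m)$. For integrally closed ideals, the deduction made
in \cite{HSV} works without regularity, as follows.

\begin{cor}
Let $(R,\m)$ be a Noetherian local ring of dimension $d\ge2$ with infinite
residue field. Every integrally closed $\m$-primary ideal $I$ satisfies
\[
\eh(\m I,\dots,\m^{d-1}I,\m)\le(d-1)!\,\mu(I)\eh(R).
\]
\end{cor}

\begin{proof}
Let $x\in\m$ be general and put $R'=R/(x)$. As in the proof of
Lemma~\ref{colon}, $v_j(x)=v_j(\m)$ for each Rees valuation $v_j$ of $I$. Thus
$xy\in\m I$ forces $v_j(y)\ge v_j(I)$ for all $j$, and so $\m I:x=I$. The
sequence \eqref{eq:exact}, with $\m I$ in place of $I$, gives
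$\len(R'/\m IR')=\mu(I)$. By restriction, the left side of the asserted
inequality is $L_{R'}(\m IR')$, and $\eh(R')=\eh(R)$. Apply Theorem~\ref{key} to
the ideal $\m IR'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Goto}
S.~Goto, \emph{Integral closedness of complete-intersection ideals},
J. Algebra \textbf{108} (1987), 151--160.

\bibitem{HMQS}
C.~Huneke, L.~Ma, P.~H.~Quy and I.~Smirnov, \emph{Asymptotic Lech's inequality},
Adv. Math. \textbf{372} (2020), 107296. arXiv:1907.08344.

\bibitem{HSV}
C.~Huneke, I.~Smirnov and J.~Validashti, \emph{A generalization of an inequality
of Lech relating multiplicity and colength}, Comm. Algebra \textbf{47} (2019),
2436--2449. arXiv:1711.06951.

\bibitem{Lech}
C.~Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. \textbf{4} (1960),
63--86.

\bibitem{MS}
L.~Ma and I.~Smirnov, \emph{Lech--Mumford constant and stability of local
rings}, arXiv:2508.19893.

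\bibitem{NW}
V.~Nguyen and K.~Walters, \emph{Lech's inequality for the Buchsbaum--Rim
multiplicity and mixed multiplicity}, Proc. Amer. Math. Soc. \textbf{149}
(2021), 1889--1904. Numbering as in arXiv:1912.01073.

\bibitem{Rees}
D.~Rees, \emph{Generalizations of reductions and mixed multiplicities},
J. London Math. Soc. (2) \textbf{29} (1984), 397--414.

\bibitem{SH}
I.~Swanson and C.~Huneke, \emph{Integral closure of ideals, rings, and modules},
London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem{T}
B.~Teissier, \emph{Cycles \'evanescents, sections planes et conditions de
Whitney}, Ast\'erisque \textbf{7--8} (1973), 285--362.

\bibitem{W}
J.~Watanabe, \emph{$\m$-full ideals}, Nagoya Math. J. \textbf{106} (1987),
101--111.

\end{thebibliography}

\end{document}
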